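\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[marginratio=1:1,tmargin=117pt,height=620pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\Ch{\widehat{\mathbb{C}}}
\newcommand\Cstar{\mathbb{C}^*}
\newcommand\Rp{\mathbb{R}^+}
\newcommand\cstarspw{$\Cstar$-spider's web}
\newcommand\defeq{\mathrel{\mathop:}=}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[A short construction of a spider's web in $\C^*$]{A short construction of an escaping spider's web in the punctured plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evdoridou, Mart\'i-Pete and Sixsmith proved that the escaping set of the map $z\mapsto\lambda z\exp(e^{-z}/z)$ is a spider's web in the punctured plane when $\lambda\geq 32$. We give a short and elementary proof of their theorem, which works for every $\lambda>1$. The conclusion is false for $0<\lambda<1$.
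\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a \emph{transcendental self-map} of the punctured plane $\Cstar\defeq\C\setminus\{0\}$, that is, a holomorphic map $f:\Cstar\to\Cstar$ with essential singularities at $0$ and $\infty$. The points whose orbits accumulate only at these two singularities form the \emph{escaping set}
\[
I(f)\defeq\bigl\{z\in\Cstar\,:\,\bigl|\log|f^k(z)|\bigr|\to\infty\text{ as }k\to\infty\bigr\}.
\]
This set is completely invariant: $z\in I(f)$ if and only if $f(z)\in I(f)$.

For entire functions, the study of the components of the escaping set goes back to Eremenko \cite{eremenko}; see \cite{survey} for a survey. Rippon and Stallard \cite{fast} found that this set is often a \emph{spider's web}, a connected set containing a sequence of nested loops that tend to infinity. The basic properties of the escaping set in $\Cstar$ are due to Mart\'i-Pete \cite{mp1}, and its connectivity was investigated by Evdoridou, Mart\'i-Pete and Sixsmith \cite{ems,ems2}. They introduced the following notion \cite[Definition~1.2]{ems}, in which a set is called \emph{bounded in $\Cstar$} if it lies in a compact subset of $\Cstar$.

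\begin{definition}[$\Cstar$-spider's web]\label{def:web}
A connected set $E\subset\Cstar$ is a \emph{\cstarspw} if $\Cstar$ is the union of an increasing sequence of doubly connected domains $G_n$, each of which is bounded in $\Cstar$, separates $0$ from $\infty$, and satisfies $\partial G_n\subset E$.
\end{definition}

Their main result \cite[Theorem~1.5]{ems} concerns the maps
\[
f_\lambda(z)\defeq\lambda z\exp(e^{-z}/z),
\]
which come from \cite[Example~3.3]{mp2}. It states that $I(f_\lambda)$ is a {\cstarspw} for all sufficiently large $\lambda>0$, and the proof applies when $\lambda\geq32$. The purpose of this paper is to give a simpler proof, which also covers more parameters.

\begin{theorem}\label{thm:main}
If $\lambda>1$, then $I(f_\lambda)$ is a {\cstarspw}.
\end{theorem}

The constant $1$ cannot be lowered; see Remark~\ref{rem:sharp}. We do not decide the case $\lambda=1$.

The only earlier proof that we know of is the one in \cite{ems}. It uses a half-plane in a Baker domain of $f_\lambda$, and a description, partly numerical, of the curves that map to the positive real axis $\Rp$. These are combined with a family of horizontal barriers to force long curves into channels where $|f_\lambda|$ can be estimated. The passage from there to a spider's web relies on the blowing-up property of the Julia set and on results from \cite{mp1} about the fast escaping set.

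We need none of these ingredients. Our starting point is that $f_\lambda(x)>\lambda x$ for $x>0$, so that $\Rp$ is an invariant ray of escaping points. We never locate its preimages. We use only the fact that there is a branch of the logarithm with bounded imaginary part on its complement. This is enough to verify the following criterion, in which we write $\log|Y|\defeq\{\log|z|:z\in Y\}$ for $Y\subset\Cstar$.

\begin{theorem}\label{thm:criterion}
Let $f$ be a transcendental self-map of $\Cstar$ with $f(\Rp)\subset\Rp\subset I(f)$. Let $S_n=[a_n,b_n]$, for $n\geq N$, be intervals such that $0<a_n<b_n$ and $a_n$ increases to infinity. Call a curve $\gamma$ an \emph{$n$-crossing} if $\log|\gamma|$ is equal to $S_n$ or to $-S_n$. Suppose that, for each $n\geq N$ and each $n$-crossing $\gamma$,
\begin{equation}\label{eq:alternative}
f(\gamma)\text{ meets }\Rp\text{ or contains an $m$-crossing with }m>n.
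\end{equation}
Then $I(f)$ is a {\cstarspw}.
\end{theorem}

Several ideas are taken from earlier work. The plan of showing that every long curve meets a closed subset of $I(f)$, by following a chain of image curves, is that of Evdoridou \cite{fatouweb} and of \cite[Section~5]{ems}. The latter is also the source of the use of $\Rp$ as a barrier, and the compactness step is \cite[Lemma~1]{slow}. An alternative between radial stretching and winding about the origin, in the spirit of \eqref{eq:alternative}, was used by Rippon and Stallard \cite{negative} for entire functions with negative zeros. Finally, it is known that an escaping set which contains a spider's web is itself one; see \cite[Lemma~4.5]{negative} and \cite[Proposition~4.4]{ems}. We obtain this step directly from the open mapping theorem. The main new ingredient is Lemma~\ref{lem:stretch}, which replaces all the estimates in \cite[Section~5]{ems}.

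\medskip
\noindent\textbf{Structure.} Theorem~\ref{thm:criterion} is proved in Section~\ref{S:criterion}. In Section~\ref{S:main} we check its hypotheses for $f_\lambda$, and so prove Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Notation.} Closures and boundaries are taken in the Riemann sphere $\Ch$, and $\diam$ denotes Euclidean diameter. A \emph{curve} is a continuous map from a compact interval to $\Cstar$, and we use the same symbol for its image.

\section{Proof of Theorem~\ref{thm:criterion}}\label{S:criterion}

Throughout this section we assume the hypotheses of Theorem~\ref{thm:criterion}. We begin with an elementary fact, which is seen by taking a shortest parameter interval at whose ends $\log|z|$ has the values $a$ and $b$.

\begin{observation}\label{obs:subcurve}
If $\gamma$ is a curve and $[a,b]\subset\log|\gamma|$, then $\gamma$ has a subcurve $\sigma$ with $\log|\sigma|=[a,b]$.
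\end{observation}

The loops of the web will lie in the set
\[
X\defeq\bigcap_{k\geq0}\bigl\{z\in\Cstar\,:\,\bigl|\log|f^k(z)|\bigr|\geq a_{N+k}\ \text{ or }\ f^{k+1}(z)\in\Rp\bigr\},
\]
which is closed in $\Cstar$. The orbit of a point of $X$ either meets $\Rp$ or satisfies the inequality above for every $k$. Hence $X\subset I(f)$.

\begin{lemma}\label{lem:meets}
For each $n\geq N$, every $n$-crossing meets $X$.
\end{lemma}

\begin{proof}
Suppose that $\gamma_0$ is an $n_0$-crossing that misses $X$. We construct integers $n_0<n_1<\cdots$ and $n_k$-crossings $\gamma_k$ such that $\gamma_{k+1}\subset f(\gamma_k)$. Given $\gamma_0,\ldots,\gamma_k$, the set
\[
E_k\defeq\{z\in\gamma_0\,:\,f^j(z)\in\gamma_j\text{ for }0\leq j\leq k\}
\]
is compact, and $f^k(E_k)=\gamma_k$. Since $n_j\geq N+j$, we have
\begin{equation}\label{eq:far}
\bigl|\log|f^j(z)|\bigr|\geq a_{N+j},\quad\text{for }z\in E_k\text{ and }0\leq j\leq k.
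\end{equation}
If some $z\in E_k$ had $f^{k+1}(z)\in\Rp$, then \eqref{eq:far} and the invariance of $\Rp$ would give $z\in X$. So $f(\gamma_k)$ misses $\Rp$, and \eqref{eq:alternative} provides $\gamma_{k+1}$.

The non-empty compact sets $E_k$ decrease, and so they have a common point. By \eqref{eq:far}, this point lies in $\gamma_0\cap X$, which is a contradiction.
\end{proof}

Next we need a standard fact of plane topology: \emph{if $V\subset\Ch$ is a domain and $K$ is a component of $\Ch\setminus V$, then $\partial K$ is a non-empty connected subset of $\partial V$}; see, for example, \cite{newman}. In particular, the union of $V$ with any collection of its complementary components is connected.

\begin{lemma}\label{lem:loops}
The set $I(f)$ contains a {\cstarspw}.
\end{lemma}

\begin{proof}
For $n\geq N$, let $B_n\defeq\{z:e^{-a_n}<|z|<e^{a_n}\}$, and let $V_n$ be the component of the open set $B_n\cup(\Cstar\setminus X)$ that contains $B_n$. The domains $V_n$ increase, and their union is $\Cstar$. An $n$-crossing misses $B_n$ and, by Lemma~\ref{lem:meets}, meets $X$. Hence $V_n$ contains no $n$-crossing. Each point of $V_n$ can be joined to $1$ by a curve in $V_n$, so Observation~\ref{obs:subcurve} gives
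\[
V_n\subset\{z\,:\,e^{-b_n}<|z|<e^{b_n}\}.
\]
Thus $V_n$ is bounded in $\Cstar$, and $\partial V_n\subset X\subset I(f)$.

Let $K_n^0$ and $K_n^\infty$ be the components of $\Ch\setminus V_n$ that contain $0$ and $\infty$. They are neighbourhoods of these points, and they are distinct because $V_n$ contains the unit circle. Hence
\[
G_n\defeq\Ch\setminus(K_n^0\cup K_n^\infty)\supset V_n
\]
is a doubly connected domain that is bounded in $\Cstar$ and separates $0$ from $\infty$. These domains also increase to $\Cstar$. The boundary of $G_n$ consists of the connected sets $\partial K_n^0$ and $\partial K_n^\infty$, which lie in $\partial V_n$. Each of them meets $\Rp$, since $\Rp$ joins $1\in G_n$ to both $K_n^0$ and $K_n^\infty$. Therefore
\[
W\defeq\Rp\cup\bigcup_{n\geq N}\partial G_n\subset I(f)
\]
is connected, and so is a {\cstarspw}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
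Let $W$ and $G_n$ be as above. It remains to show that $I(f)$ is connected. If not, then it is covered by two disjoint open subsets of $\Cstar$, each of which meets it. One of them contains $W$. Let $D$ be a component of the other that contains a point $z_0\in I(f)$. Then
\[
D\cap W=\emptyset\quad\text{and}\quad\partial D\cap I(f)=\emptyset.
\]
Since $D$ misses every $\partial G_n$, it lies in any $G_n$ that contains $z_0$. So $D$ is bounded in $\Cstar$, and $\partial D$ is a non-empty subset of $\Cstar$.

For $k\geq0$, the set $D_k\defeq f^k(D)$ is a domain bounded in $\Cstar$, and $\partial D_k\subset f^k(\partial D)$, by the open mapping theorem. By complete invariance, $\partial D_k$ misses $I(f)$, and hence misses $W$. As $W$ is connected and is not bounded in $\Cstar$, it follows that $\overline{D_k}\cap W=\emptyset$.

Now fix $n\geq N$. For all large $k$ we have $f^k(z_0)\notin G_n$. The connected set $\overline{D_k}=f^k(\overline D)$ contains this point and misses $\partial G_n$, so it misses $G_n$. Since $n$ was arbitrary, $\overline D\subset I(f)$. This contradicts $\partial D\cap I(f)=\emptyset$.
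\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{S:main}

Fix $\lambda>1$, and write
\[
f(z)\defeq f_\lambda(z)=\lambda ze^{g(z)},\quad\text{where }g(z)\defeq\frac{e^{-z}}{z}.
\]
For $x>0$ we have $f(x)>\lambda x$, and so $f(\Rp)\subset\Rp\subset I(f)$. We define crossings using the intervals $S_n=[a_n,b_n]$, where
\[
a_n\defeq n\log\lambda-\frac1n\quad\text{and}\quad b_n\defeq n\log\lambda+\frac1n.
\]
The sequence $(a_n)$ increases to infinity, and we consider only those $n$ for which $a_n>0$. By Theorem~\ref{thm:criterion}, the following lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:stretch}
If $n$ is sufficiently large, then \eqref{eq:alternative} holds for every $n$-crossing $\gamma$.
\end{lemma}

The idea is as follows. If \eqref{eq:alternative} fails, then $g(\gamma)$ has diameter $O(n)$. This is impossible near $0$, where $g(z)$ is close to $1/z$. Near $\infty$ it forces $\operatorname{Re}g$ to be almost zero somewhere near each end of $\gamma$, and at such points $|f(z)|$ is almost $\lambda|z|$. The intervals $S_n$ shrink slowly in order to absorb the error.

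\begin{proof}[Proof of Lemma~\ref{lem:stretch}]
Suppose that $\gamma$ is an $n$-crossing for which \eqref{eq:alternative} fails. We show that $\lambda^n=O(n^5)$, which is false for large $n$. All implied constants depend only on $\lambda$.

By Observation~\ref{obs:subcurve}, the compact interval $P\defeq\log|f(\gamma)|$ contains none of the intervals $\pm S_m$ with $m>n$. These have length at most $2$, and the gaps between their consecutive midpoints are at most $2(n+1)\log\lambda$. Hence $P$ has length at most $2(n+1)\log\lambda+2$.

The curve $f(\gamma)$ misses $\Rp$, and so does $\gamma$, since $f(\Rp)\subset\Rp$. Let $\Log$ be the branch of the logarithm on $\Cstar\setminus\Rp$ with imaginary part in $(0,2\pi)$. Then
\[
\diam\Log\gamma=O(1)\quad\text{and}\quad\diam\Log f(\gamma)=O(n).
\]
The continuous function $\Log f(z)-\Log z-g(z)$ is constant on $\gamma$, because its exponential is $\lambda$. Therefore
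\begin{equation}\label{eq:small}
\diam g(\gamma)=O(n).
\end{equation}

Suppose first that $\log|\gamma|=-S_n$. Then $\gamma$ lies in the unit disc, where $g(z)-1/z$ is bounded. On $\gamma$, the quantity $|1/z|$ varies by $e^{b_n}-e^{a_n}\geq2\lambda^n/n$. So \eqref{eq:small} gives $\lambda^n=O(n^2)$, which suffices.

Suppose now that $\log|\gamma|=S_n$. Put $\eps\defeq1/(2n(n+1))$, so that
\[
a_{n+1}=a_n+\log\lambda+2\eps\quad\text{and}\quad b_{n+1}=b_n+\log\lambda-2\eps,
\]
and note that
\[
\operatorname{Re}g(z)=\log|f(z)|-\log|z|-\log\lambda.
\]
Since $P$ does not contain $S_{n+1}$, one of the following cases holds. In each we choose a subcurve $\sigma$ of $\gamma$ by Observation~\ref{obs:subcurve}.
\begin{itemize}
\item If $\min P>a_{n+1}$, take $\log|\sigma|=[a_n,a_n+\eps]$. Then $\operatorname{Re}g>\eps$ on $\sigma$.
\item If $\max P<b_{n+1}$, take $\log|\sigma|=[b_n-\eps,b_n]$. Then $\operatorname{Re}g<-\eps$ on $\sigma$.
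\end{itemize}
In both cases, $g(\sigma)$ lies in an open half-plane at distance $\eps$ from the origin. Let $L$ be a branch of the logarithm on this half-plane. Since $|L'|\leq1/\eps$ and the half-plane is convex, $L$ is Lipschitz with constant $1/\eps$. The continuous function $z+\Log z+L(g(z))$ is constant on $\sigma$, because its exponential is $1$. Hence, by \eqref{eq:small},
\[
\diam\sigma\leq\diam\Log\gamma+\frac{\diam g(\gamma)}{\eps}=O(n^3).
\]
On the other hand, comparing the largest and smallest values of $|z|$ on $\sigma$ gives
\[
\diam\sigma\geq e^{a_n}(e^\eps-1)\geq\frac{\eps\lambda^n}{e}.
\]
Thus $\lambda^n=O(n^5)$, as claimed.
\end{proof}

\begin{remark}\normalfont\label{rem:sharp}
Suppose that $0<\lambda<1$. On $\Rp$, the function $f_\lambda$ is positive and tends to infinity at both ends, so it has a minimum $c>0$. Also $f_\lambda(x)<x$ for all large $x$. Hence $f_\lambda$ maps $[c,M]$ into itself for all large $M$, and no point of $\Rp$ escapes. Since every {\cstarspw} meets $\Rp$, the set $I(f_\lambda)$ is not a {\cstarspw}.
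\end{remark}

\end{document}
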